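\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{examples}[theorem]{Examples}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\kk}{\Bbbk}
\newcommand{\sg}{\mathfrak{S}}
\newcommand{\profile}[1]{\varphi_{#1}}
\newcommand{\orbitalgebra}[1]{\kk\mathcal{A}(#1)}
\newcommand{\sym}{\operatorname{Sym}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\fix}{\operatorname{Fix}}
\newcommand{\tr}{\operatorname{tr}}

\title{The orbit algebra of an oligomorphic group with invariant means
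  or subexponential profile is Cohen-Macaulay}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  The \textbf{profile} $\profile{G}(n)$ of a permutation group $G$ is its
  number of orbits on $n$-subsets; it is the Hilbert function of Cameron's
  \textbf{orbit algebra}. Falque and Thiéry proved that this algebra is
  Cohen-Macaulay when the profile is bounded by a polynomial.

  We prove that it is Cohen-Macaulay, that is, free and integral over a
  polynomial subalgebra, for every oligomorphic group with \textbf{invariant
  means}, however fast the profile grows. This covers the amenable groups and
  the automorphism groups of stable structures. It also yields the conclusion
  for every group whose profile is $O(c^n)$ with $c$ smaller than the golden
  ratio $\tau$. This constant is optimal: the property fails for a group whose
  profile is equivalent to $\tau^n/n$.

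  The proof rests on the fact that the set algebra is a polynomial ring over
  its finitely supported elements. From the same fact we derive Cameron's 1981
  conjecture that the sum of the points is a prime element of the orbit
  algebra of any group without finite orbits.
\end{abstract}

\section{Introduction}

Many counting sequences, such as those of partitions, necklaces or graphs,
enumerate the orbits of an infinite permutation group on finite subsets. For a
group $G$ of permutations of a denumerable set $E$, write $\profile{G}(n)$ for
the number of its orbits on $n$-subsets. This function is the \textbf{profile}
of $G$, and $G$ is \textbf{oligomorphic} when all its values are
finite~\cite{Cam90}. To explain the regularity of profiles,
Cameron~\cite{Cam81} realized them as the Hilbert functions of graded
commutative algebras, the \textbf{orbit algebras} $\orbitalgebra{G}$. Here and
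below, $\kk$ is a field of characteristic zero.

For profiles of polynomial growth these algebras are well understood, thanks
to the following answer to a question of Macpherson~\cite{Mac85}.

\begin{theorem}[Falque and Thiéry~\cite{FT18,FT20}]
  \label{theorem.FT}
  If $\profile{G}$ is bounded by a polynomial, then $\orbitalgebra{G}$ is
  finitely generated and Cohen-Macaulay.
\end{theorem}

Much less is known without a bound on the growth. Let $e$ be the sum of all the
points of $E$, an element of degree one of $\orbitalgebra{G}$. Cameron made two
conjectures on groups without finite orbits. The first one, that
$\orbitalgebra{G}$ is a domain, was proved by Pouzet~\cite{Pou08}. To our
knowledge, the second and stronger one has remained open.

\begin{conjecture}[Cameron~\cite{Cam81}; see~\cite{Pou08}]
  \label{conjecture.cameron}
  If $G$ has no finite orbit on $E$, then $\orbitalgebra{G}/(e)$ is a domain.
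\end{conjecture}

In this paper we extend Theorem~\ref{theorem.FT} to a class of groups with
arbitrarily fast profiles, find the growth rate at which the Cohen-Macaulay
property first fails, and prove Conjecture~\ref{conjecture.cameron}.

Beyond polynomial growth an algebra cannot be finitely generated, so we define
the Cohen-Macaulay property by Hironaka's criterion. A graded connected algebra
is \textbf{Cohen-Macaulay} if it contains a possibly infinite family
$(\theta_i)_{i\in I}$ of algebraically independent homogeneous elements such
that it is integral over $\kk[\theta_i]_{i\in I}$ and free as a module over it.
For finitely generated algebras this is the usual notion.

We say that $G$ \textbf{has invariant means} if each of its orbits of tuples
carries an invariant finitely additive measure of total mass one. The measure
may take negative values, and need only be defined on the subsets that are
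definable with parameters (Definition~\ref{definition.mean}). Let
$\tau=(1+\sqrt5)/2$.

\begin{theorem}[Main Theorem]
  \label{theorem.main}
  Let $G$ be an oligomorphic group. Assume that
  \begin{enumerate}
  \item[(a)] $G$ has invariant means; or
  \item[(b)] there is no polynomial $p$, positive on $\NN$, such that
    $\profile{G}(n)\geq \tau^n/p(n)$ for all $n$.
  \end{enumerate}
  Then $\orbitalgebra{G}$ is Cohen-Macaulay. Moreover, as graded algebras,
  \begin{displaymath}
    \orbitalgebra{G}\simeq
    \bigl(\kk[x_1,\dots,x_k]/(x_1^2,\dots,x_k^2)\otimes\sym V\bigr)^\Gamma,
  \end{displaymath}
  where $V=\bigoplus_{n\geq1}V_n$ has finite dimensional components, and
  $\Gamma$ is a group that permutes the $x_i$ and acts linearly on each $V_n$
  through a finite quotient.
\end{theorem}

\begin{corollary}
  \label{corollary.series}
  Under (a) or (b), the generating series of the profile is
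  \begin{displaymath}
    \sum_{n\geq 0}\profile{G}(n)z^n=\frac{N(z)}{\prod_{i\in I}(1-z^{d_i})}\,,
    \qquad N\in\NN[[z]],\quad d_i=\deg\theta_i\,.
  \end{displaymath}
  If the profile is bounded by a polynomial, then $I$ is finite, $N$ is a
  polynomial, and $\orbitalgebra{G}$ is finitely generated.
\end{corollary}

\begin{corollary}
  \label{corollary.polynomial}
  Let $G$ be an oligomorphic group with invariant means, no finite orbit and
  no proper open normal subgroup. Then $\orbitalgebra{G}$ is a polynomial
  algebra.
\end{corollary}

Some hypothesis is needed in the Main Theorem, and $\tau$ cannot be replaced in
(b) by a larger number. Let $\Aut(\QQ/\ZZ)$ be the group of the dense circular
order.

\begin{theorem}
  \label{theorem.circle}
  The profile of $\sg_2\wr\Aut(\QQ/\ZZ)$ is equivalent to $\tau^n/n$. Its orbit
  algebra has no regular sequence of four homogeneous elements of positive
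  degree, and is not Cohen-Macaulay.
\end{theorem}

Our last result needs neither means nor oligomorphy.

\begin{theorem}
  \label{theorem.prime}
  Let $G$ be any permutation group with no finite orbit. Then
  $\orbitalgebra{G}$ is an integrally closed domain, and each of its nonzero
  homogeneous elements of degree one is prime. In particular,
  Conjecture~\ref{conjecture.cameron} holds.
\end{theorem}

Falque and Thiéry obtain Theorem~\ref{theorem.FT} from block systems and,
in~\cite{FT20}, from a classification. This also gives them a combinatorial
description of the degrees $d_i$ and of the finite group involved, which our
method does not provide. The structure theory of groups with slow profile has
since been carried further by Simon~\cite{Sim}, Braunfeld~\cite{Bra22} and
Bodor~\cite{Bod25}. By~\cite{Sim,Bra22}, condition (b) holds exactly when the
profile is subexponential. We use one result from these works, a theorem of
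Simon which reduces (b) to (a). Braunfeld poses the problem of studying the
orbit algebras of hereditarily cellular structures; these structures are
stable, so case (a) applies to them.

Orbit algebras of faster growth were known to be polynomial in several cases.
Cameron~\cite{Cam97} treated ages with a good notion of connected components,
and Gilbey~\cite{Gil04} wreath products with $\sg_\infty$ or $\Aut(\QQ)$.
Corollary~\ref{corollary.polynomial} requires no decomposition of the orbits;
it applies for instance to two-graphs, a case left open in~\cite{Cam97}. In
the other direction, shuffle algebras of necklaces are known not to be
polynomial (Diehl, Preiß and Reizenstein~\cite{DPR}, who quote a relation
from~\cite{AGRR}). They are close relatives of the algebra of
Theorem~\ref{theorem.circle}.

Section~\ref{section.preliminaries} fixes the notation and gives examples of
groups with invariant means. In Section~\ref{section.set_algebra} we show that
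the set algebra is a polynomial ring over its finitely supported elements, and
deduce Theorem~\ref{theorem.prime}. In Section~\ref{section.lifting} we use
means to lift invariants from quotients. Section~\ref{section.circle} proves
Theorem~\ref{theorem.circle}, and Section~\ref{section.main} the Main Theorem
and its corollaries.

\section{Preliminaries}
\label{section.preliminaries}

\subsection{The set algebra and the orbit algebra}

Let $S_n$ be the space of all functions from the $n$-subsets of $E$ to $\kk$,
extended by zero to the other finite subsets. The \textbf{set algebra} is
$S=\bigoplus_n S_n$, with the commutative product
\begin{displaymath}
  (fh)(X)=\sum_{Z\subseteq X}f(Z)\,h(X\setminus Z)\,.
\end{displaymath}
Note that $(fh)(X)$ only depends on the values of $f$ and $h$ on the subsets of
$X$. A permutation group $G$ acts on $S$ by $(gf)(X)=f(g^{-1}X)$, and its
\textbf{orbit algebra} is $\orbitalgebra{G}=S^G$.

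We identify a point $x$ with the indicator function of $\{x\}$ in $S_1$. The
points generate the subalgebra
$\Lambda=\kk[x:x\in E]/(x^2:x\in E)$ of finitely supported functions. For a
graded algebra $B$ we write $B_+=\bigoplus_{n>0}B_n$. The multiples of $x$ in
$S$ are the functions supported on sets that contain $x$. Hence the ideal
$\Lambda_+S$ consists of the functions that vanish on all subsets of
$E\setminus F$, for some finite $F$.

We shall pass from finite subsets of $E$ to $E$ by the following standard fact.

\begin{lemma}
  \label{lemma.compactness}
  A system of linear equations over $\kk$, each involving finitely many
  unknowns, has a solution if each of its finite subsystems has one.
\end{lemma}

\begin{proof}
  By hypothesis, sending each left hand side to the corresponding constant
  defines a linear form on the span of the left hand sides. Extend it to the
  span of all the unknowns.
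\end{proof}

\subsection{Open subgroups and almost invariant elements}
\label{subsection.open}

Let $G$ be oligomorphic. A subgroup is \textbf{open} if it contains the
pointwise stabilizer $\fix(t)$ of some finite tuple or subset $t$. Open
subgroups are again oligomorphic. An open normal subgroup $K\supseteq\fix(t)$
has finite index, since its cosets correspond to its orbits on $Gt$. A set, a
function or a vector is \textbf{smooth} if its stabilizer is open. If $W$ is a
finite dimensional $G$-stable space of smooth vectors, then the subgroup acting
trivially on $W$ is open and normal.

The smooth elements of $S$ form a graded $G$-stable subalgebra
$S^{\mathrm{sm}}$. It contains the graded $G$-stable subalgebra of
\textbf{almost invariant} elements
\begin{displaymath}
  P=\bigcup_{K\text{ open and normal in }G}S^K\,,
\end{displaymath}
and $P^G=\orbitalgebra{G}$. The \textbf{kernel} $E_0$ of $G$, that is the union
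of its finite orbits on $E$, is finite. Its points generate a subalgebra
$\Lambda_0$ of $\Lambda$, which lies in $P$ because $\fix(E_0)$ is open and
normal.

\begin{lemma}
  \label{lemma.finite}
  Each $P_n$ is finite dimensional, and $G$ acts on it through a finite
  quotient.
\end{lemma}

\begin{proof}
  For $K$ open and normal, the finite dimensional space $S_n^K$ is determined
  by the relation ``lying in the same $K$-orbit'' on $n$-subsets. This relation
  is a union of $G$-orbits of pairs of $n$-subsets, and there are finitely many
  such orbits. So only finitely many spaces $S_n^K$ occur. The second claim
  follows from the first.
\end{proof}

\subsection{Invariant means and examples}

\begin{definition}
  \label{definition.mean}
  Let $G$ be oligomorphic and let $\Omega$ be an orbit of $G$ on finite tuples.
  An \textbf{invariant mean} on $\Omega$ is a finitely additive $G$-invariant
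  function $\mu$ from the smooth subsets of $\Omega$ to $\QQ$, with
  $\mu(\Omega)=1$. The group \textbf{has invariant means} if every such
  $\Omega$ carries one.
\end{definition}

A smooth function $\psi:\Omega\to\kk$ has finitely many level sets, all smooth.
So $\psi\mapsto\int\psi\,d\mu$ is a well defined $G$-invariant linear form on
smooth functions. A mean with values in another field of characteristic zero
gives a rational one, by composition with a $\QQ$-linear form that sends $1$
to $1$.

Nonnegative real means are the invariant Keisler measures of model theory, and
their existence is the first order amenability of Hrushovski, Krupiński and
Pillay~\cite{HKP}. The sources of means listed in
Examples~\ref{examples.means} and Lemma~\ref{lemma.stable} are well known.

\begin{examples}\ 
  \label{examples.means}
  \begin{enumerate}
  \item Suppose that the closure of $G$ is an amenable topological group. It
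    acts continuously on the compact space of ultrafilters of smooth subsets of
    $\Omega$, and an invariant probability measure on this space gives a mean.
    This includes the oligomorphic groups of ordered Ramsey
    classes~\cite{KPT}.
  \item Let $G$ be the oligomorphic group of a homogeneous relational structure
    with free amalgamation. Give mass $1$ to a $\fix(F)$-stable set if it
    contains the tuples of $\Omega$ that are disjoint from $F$ and unrelated to
    it, and mass $0$ otherwise. This is an invariant mean. The profiles of such
    groups can grow arbitrarily fast.
  \item A measure in the sense of Harman and Snowden~\cite{HS}, with values in
    a field of characteristic zero and nonzero on each orbit, gives invariant
    means after normalization.
  \end{enumerate}
\end{examples}

\begin{lemma}
  \label{lemma.stable}
  The automorphism group of a countable $\omega$-categorical stable structure
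  $\mathcal M$ has invariant means.
\end{lemma}

\begin{proof}
  An orbit $\Omega$ is a complete type over $\emptyset$, and its smooth subsets
  are those definable with parameters. By stability, the set of nonforking
  extensions of this type to $\mathcal M$ is nonempty and stable under
  automorphisms. By the finite equivalence relation
  theorem~\cite[Chapter~III]{She}, two distinct such extensions select
  different classes of some $\emptyset$-definable equivalence relation with
  finitely many classes. By $\omega$-categoricity there are finitely many such
  relations on tuples of the given length, and hence finitely many extensions.
  Each is a finitely additive $\{0,1\}$-valued measure of mass one, and their
  average is invariant.
\end{proof}

\begin{theorem}[Simon~{\cite[Theorem~1.6]{Sim}}]
  \label{theorem.simon}
  Let $\mathcal M$ be a countable $\omega$-categorical structure whose
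  automorphism group satisfies condition (b) of Theorem~\ref{theorem.main}.
  Then $\mathcal M$ has a stable reduct $\mathcal M_*$ such that
  $\Aut(\mathcal M_*)$ and $\Aut(\mathcal M)$ have the same profile.
\end{theorem}

\begin{corollary}[Reduction]
  \label{corollary.reduction}
  If $G$ satisfies (b), then $\orbitalgebra{G}=\orbitalgebra{G_*}$ for some
  oligomorphic group $G_*$ with invariant means.
\end{corollary}

\begin{proof}
  The closure of $G$ has the same profile as $G$, and is the automorphism group
  of an $\omega$-categorical structure $\mathcal M$. Take
  $G_*=\Aut(\mathcal M_*)$, which has invariant means by
  Lemma~\ref{lemma.stable}. It contains $G$, so $S^{G_*}\subseteq S^G$, and the
  dimensions agree in each degree.
\end{proof}

\section{The set algebra as a polynomial ring}
\label{section.set_algebra}

In this section we describe the set algebra and some of its subalgebras, and
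derive Cameron's conjecture. For $f\in S$ and a finite set $X$, define the
\textbf{shift} $f_X\in S$ by $f_X(Y)=f(X\cup Y)$ if $X\cap Y=\emptyset$, and
$f_X(Y)=0$ otherwise. Shifting by $X$ lowers degrees by $|X|$.

\begin{definition}
  A graded subalgebra $B$ of $S$ is \textbf{shift-stable} if it contains
  $\Lambda$ and the shifts of its elements. We then set
  $Q(B)=B_+/(B_+^2+\Lambda_+)$. A \textbf{system of variables} of $B$ is a
  family of homogeneous elements of $B_+$ whose classes form a basis of $Q(B)$.
\end{definition}

Both $S$ and $S^{\mathrm{sm}}$ are shift-stable. By induction on the degree, a
system of variables generates $B$ as a $\Lambda$-algebra. An element of degree
$n$ of $B_+^2+\Lambda_+$ is then a polynomial over $\Lambda$ in the variables
of degree less than $n$.

\begin{theorem}
  \label{theorem.set_algebra}
  Let $B$ be a shift-stable subalgebra of $S$. Then $B$ is a polynomial ring
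  over $\Lambda$ in any of its systems of variables, and $S$ is a polynomial
  ring over $B$.
\end{theorem}

That enough derivations of negative degree force a graded ring to be polynomial
is the idea of Erman, Sam and Snowden~\cite{ESS}, who apply it to limits of
polynomial rings. The assertion on $S$ over $B$ is akin to results that express
a form of small strength through its own derivatives~\cite{BDLS}. In the set
algebra the relations $x^2=0$ rule out the partial derivatives with respect to
points, and the following operators take their place.

\begin{lemma}
  \label{lemma.derivation}
  Let $L$ be a linear form on $S$ that vanishes on $\Lambda+S_+^2$. Then
  \begin{displaymath}
    (D_Lf)(X)=L(f_X)
  \end{displaymath}
  defines a derivation $D_L$ of $S$. It vanishes on every shift-stable
  subalgebra on which $L$ vanishes, and in particular on $\Lambda$.
\end{lemma}

\begin{proof}
  We have $f_X=0$ for $|X|$ large, so $D_Lf\in S$. Since $L$ kills $1$ and
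  $S_+^2$, we have $L(ab)=L(a)\,b(\emptyset)+a(\emptyset)\,L(b)$ for all
  $a,b\in S$. By the definition of the product, the functions $(fh)_X$ and
  $\sum_{Z\subseteq X}f_Z\,h_{X\setminus Z}$ agree on all subsets of
  $E\setminus X$. Their difference thus lies in
  $\Lambda_+S\subseteq\Lambda+S_+^2$. Applying $L$ gives
  \begin{displaymath}
    D_L(fh)(X)=\sum_{Z\subseteq X}
    \bigl(L(f_Z)\,h(X\setminus Z)+f(Z)\,L(h_{X\setminus Z})\bigr)
    =\bigl((D_Lf)\,h+f\,D_Lh\bigr)(X)\,.
  \end{displaymath}
  The last claim is immediate from the formula for $D_L$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem.set_algebra}]
  Take first a system of variables $(y_i)$ of $S$. Let $L_i$ be the linear form
  that vanishes on $\Lambda+S_+^2$ and satisfies $L_i(y_j)=\delta_{ij}$, and
  let $D_i=D_{L_i}$. The form $L_i$ vanishes on $S_m$ for $m\neq\deg y_i$. As
  shifting by a nonempty set lowers the degree,
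  \begin{equation}
    \label{equation.dual}
    D_iy_j=\delta_{ij}\qquad\text{whenever }\deg y_j\leq\deg y_i\,.
  \end{equation}
  Suppose that $R(y)=0$ for a nonzero polynomial $R$ over $\Lambda$, of minimal
  total degree. It is not constant. Among the variables occurring in $R$, pick
  $y_i$ of largest degree. By~\eqref{equation.dual},
  $0=D_i(R(y))=(\partial R/\partial y_i)(y)$. In characteristic zero the
  polynomial $\partial R/\partial y_i$ is nonzero, which contradicts
  minimality. So $S$ is a polynomial ring over $\Lambda$ in the $y_i$.

  It remains to prove that $Q(B)\to Q(S)$ is injective, for then every system
  of variables of $B$ extends to one of $S$. Assume that this holds in degrees
  less than $n$. Let $y$ be the part of degree less than $n$ of a system of
  variables of $B$, and extend it to a system of variables $(y,z)$ of $S$. Let
  $f\in B_n$ lie in $S_+^2+\Lambda_+$. Then $f=R(y,z)$, where only variables of
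  degree less than $n$ occur in $R$.

  Suppose that some $z_i$ occurs, and pick one of largest degree $d<n$. The
  form $L_i$ dual to $z_i$ vanishes on $\Lambda[y]$, which contains $B_d$, and
  it vanishes in all other degrees. So it vanishes on $B$, and by
  Lemma~\ref{lemma.derivation} so does $D_i$. In particular $D_i$ kills $f$ and
  all the $y_j$. With~\eqref{equation.dual} this gives
  $0=D_if=(\partial R/\partial z_i)(y,z)$, contradicting the first part. Hence
  $f\in\Lambda[y]$, and so $f\in B_+^2+\Lambda_+$.
\end{proof}

In particular $\overline S=S/\Lambda_+S$ is a graded polynomial ring over
$\kk$, and $S\simeq\Lambda\otimes\overline S$. We write $\bar f$ for the class
of $f$ in $\overline S$.

\begin{lemma}
  \label{lemma.divisibility}
  Let $G$ be a permutation group with no finite orbit, and $A=S^G$. Then
  $A\to\overline S$ is injective. If $a,f\in A$, $a\neq0$, and $\bar a$ divides
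  $\bar f$ in $\overline S$, then $a$ divides $f$ in $A$.
\end{lemma}

\begin{proof}
  We use Neumann's separation lemma~\cite{Neu}: since $G$ has no finite orbit,
  for all finite sets $Y$ and $F$ there is $g\in G$ with $gY\cap F=\emptyset$.
  So an invariant function that vanishes on the subsets of $E\setminus F$ is
  zero, which is the first claim.

  Take now $h\in S$, of degree at most $m$, and a finite set $F$ such that $ah$
  and $f$ agree on the subsets of $E\setminus F$. Consider the linear equations
  $(au)(X)=f(X)$, one for each finite set $X$, whose unknowns are the values of
  an element $u\in S$ of degree at most $m$. If $Y$ is finite and
  $gY\cap F=\emptyset$, then $u=g^{-1}h$ solves those with $X\subseteq Y$,
  because
  \begin{displaymath}
    (a\cdot g^{-1}h)(X)=(ah)(gX)=f(gX)=f(X)\,.
  \end{displaymath}
  By Lemma~\ref{lemma.compactness}, $f=au$ for some $u\in S$.

  Grade $S\simeq\Lambda\otimes\overline S$ by the degree in $\Lambda$. The
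  component of degree zero of $a$ is $\bar a\neq0$, and $S$ is a free module
  over the domain $\overline S$. Looking at lowest components shows that $a$ is
  not a zero divisor in $S$. As $a\,(gu-u)=0$ for all $g\in G$, we get
  $u\in A$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem.prime}]
  The algebra $A=S^G$ embeds in $\overline S$, so it is a domain; this recovers
  Pouzet's theorem. If a fraction $f/a$ is integral over $A$, then
  $\bar f/\bar a$ lies in the integrally closed ring $\overline S$, so
  $f/a\in A$ by Lemma~\ref{lemma.divisibility}. Finally, let $a\in A_1$ be
  nonzero. Then $\bar a$ is a nonzero linear combination of variables, so
  $\overline S/\bar a\overline S$ is a domain. By
  Lemma~\ref{lemma.divisibility} again, $A/aA$ embeds in it.
\end{proof}

\section{Lifting invariants from quotients}
\label{section.lifting}

In this section $G$ is oligomorphic and has invariant means. We establish two
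properties which, for a finite group, would follow from the Reynolds operator.

\begin{proposition}
  \label{proposition.lifting}
  Let $b_1,\dots,b_r$ be homogeneous elements of $P$, and let $J$ be the ideal
  that they generate in $S^{\mathrm{sm}}$.
  \begin{enumerate}
  \item We have $J\cap P=b_1P+\dots+b_rP$.
  \item Let $h\in S^{\mathrm{sm}}_m$ be such that $kh-h\in J$ for all $k$ in an
    open normal subgroup $K$. Then $h\in P_m+J$.
  \end{enumerate}
\end{proposition}

Falque and Thiéry~\cite{FT18} average over the cosets of a subgroup of finite
index. A mean allows us to average over the cosets of any open subgroup, and
the result is locally a finite affine combination of translates.

\begin{lemma}
  \label{lemma.average}
  Let $K$ be an open normal subgroup and $h_1,\dots,h_r$ be homogeneous
  elements of $S^{\mathrm{sm}}$. There are
  $h_1^\natural,\dots,h_r^\natural\in S^K$, of the same degrees, with the
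  following property. For each finite set $Y$ there are finitely many
  $k_j\in K$ and $c_j\in\kk$ such that $\sum_jc_j=1$ and, for all $i$,
  \begin{displaymath}
    h_i^\natural=\sum_jc_j\,k_jh_i\qquad\text{on the subsets of }Y.
  \end{displaymath}
\end{lemma}

\begin{proof}
  Choose a tuple $t$ such that $\fix(t)$ lies in $K$ and fixes every $h_i$. Let
  $\mu$ be an invariant mean on $Gt$. This orbit is the disjoint union of
  $\ell=|G:K|$ translates of the smooth set $Kt$, so $\mu(Kt)=1/\ell$.

  For a finite set $X$, define $\psi_{i,X}$ on $Gt$ by
  $\psi_{i,X}(kt)=(kh_i)(X)$ for $k\in K$, and by $0$ outside $Kt$. It is well
  defined by the choice of $t$. For $k\in K$ we have
  $k\psi_{i,X}=\psi_{i,kX}$. Hence $\psi_{i,X}$ is smooth, being fixed by
  $K\cap\fix(X)$, and
  \begin{displaymath}
    h_i^\natural(X)=\ell\int\psi_{i,X}\,d\mu
  \end{displaymath}
  defines a $K$-invariant element of the same degree as $h_i$.

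  Given $Y$, the indicator function of $Kt$ and the $\psi_{i,X}$ with
  $X\subseteq Y$ span a finite dimensional space of functions supported on
  $Kt$. The evaluations at points of $Kt$ span its dual. So on this space
  $\ell\int\psi\,d\mu=\sum_jc_j\,\psi(k_jt)$ for suitable $c_j$ and $k_j$. The
  indicator function gives $\sum_jc_j=1$, and the $\psi_{i,X}$ give the stated
  equalities.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{proposition.lifting}]
  (1) Let $f=\sum_ib_ih_i$ be a homogeneous element of $P$, with the $h_i$
  smooth and homogeneous. Apply Lemma~\ref{lemma.average} with a subgroup $K$
  that fixes $f$ and the $b_i$. On the subsets of any finite set $Y$, the
  function $\sum_ib_ih_i^\natural$ agrees with $\sum_jc_j\,k_jf=f$. So
  $f=\sum_ib_ih_i^\natural$, with $h_i^\natural\in P$. The other inclusion is
  clear.

  (2) Apply Lemma~\ref{lemma.average} to $h$. On the subsets of any finite set
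  $Y$, the function $h^\natural-h$ agrees with $\sum_jc_j(k_jh-h)\in J_m$. By
  Lemma~\ref{lemma.compactness}, $h^\natural-h=\sum_ib_iu_i$ for some
  $u_i\in S_{m-\deg b_i}$. By Theorem~\ref{theorem.set_algebra}, $S$ is a
  polynomial ring over $S^{\mathrm{sm}}$, so there is an algebra morphism
  $\pi:S\to S^{\mathrm{sm}}$ that is the identity on $S^{\mathrm{sm}}$. Then
  $h^\natural-h=\sum_ib_i\pi(u_i)\in J$, and $h^\natural\in P_m$.
\end{proof}

\section{Case of a circle of blocks of size two}
\label{section.circle}

In this section $G=\sg_2\wr\Aut(\QQ/\ZZ)$ acts on $E=\{0,1\}\times\QQ/\ZZ$, and
$A=\orbitalgebra{G}$. We bound the depth of $A$ by a cohomological argument, as
Ellingsrud and Skjelbred~\cite{ES} and Kemper~\cite{Kem} do for modular
invariant rings.

Given a finite subset of $E$, write the letter $u$ for each block that it meets
in one point, and the letter $v$ for each block that it contains. Give $u$ and
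$v$ the weights $1$ and $2$. The orbits of $n$-subsets correspond to the words
of weight $n$ up to rotation, that is, to the tilings of an $n$-cycle by squares
and dominoes up to rotation. There are $L_n=\tau^n+(-\tau)^{-n}$ tilings, and a
nontrivial rotation fixes $L_d$ of them for some $d\leq n/2$. By Burnside's
lemma,
\begin{equation}
  \label{equation.growth}
  \profile{G}(n)\sim\tau^n/n\,.
\end{equation}

Let $T$ be the orbit algebra of $\sg_2\wr\Aut(\QQ)$, whose blocks are linearly
ordered. Its elements are the finitely supported functions on words, and it is
a polynomial algebra on homogeneous generators~\cite{Gil04}. Cutting the circle
at an irrational point identifies $A$ with the subalgebra of $T$ formed by the
functions invariant under rotation.

\begin{lemma}
  \label{lemma.regular}
  There are three elements of $A_+$ that form a regular sequence in $T$.
\end{lemma}

\begin{proof}
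  Let $e$, $q$ and $r$ be the indicator functions of $\{u\}$, $\{v\}$ and
  $\{uvuv,vuvu\}$; they lie in $A$. Since $e$ spans $T_1$ and $(e^2,q)$ is a
  basis of $T_2$, we may take $e$ and $q$ among the variables of $T$. Then
  $T/(e,q)$ is a domain, and it suffices to check that $r\notin eT+qT$.

  Pair $T$ with the algebra $\kk\langle u,v\rangle$ of linear combinations of
  words. Multiplication by $e$ is adjoint to the removal of a point, which is
  the derivation $u\mapsto1$, $v\mapsto2u$. Multiplication by $q$ is adjoint to
  the removal of a full block, which is the derivation $u\mapsto0$,
  $v\mapsto1$. Both derivations kill $uv-vu$. Hence
  \begin{displaymath}
    (uv-vu)^2=uvuv-uvvu-vuuv+vuvu
  \end{displaymath}
  is orthogonal to $eT+qT$, whereas its pairing with $r$ is $2$.
\end{proof}

The next sequence comes from the usual periodic resolution for cyclic groups.
What we need is that its maps are $A$-linear.

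\begin{lemma}
  \label{lemma.sequence}
  There is an exact sequence of $A$-modules
  \begin{displaymath}
    0\longrightarrow A\longrightarrow T\overset{\partial}{\longrightarrow}M
    \overset{\tr}{\longrightarrow}A_+\longrightarrow0\,,
  \end{displaymath}
  where $M$ has a submodule $M'$ with $M'\simeq M/M'\simeq T$, up to shifts of
  the grading.
\end{lemma}

\begin{proof}
  Fix a block $\beta$, let $s$ be the sum of its two points, and let $U$ be its
  setwise stabilizer. Then $U$ is the direct product of $\sg_2$, acting on
  $\beta$, and of $\sg_2\wr\Aut(\QQ)$, acting on $E\setminus\beta$. So
  $S^U\simeq\kk[s]/(s^3)\otimes T$, and the composite $A\to S^U\to S^U/(s)=T$
  is our embedding of $A$ in $T$. Set $M=sS^U$ and $M'=s^2S^U$. Both $M'$ and
  $M/M'$ are isomorphic to $S^U/(s)$, hence to $T$, as $A$-modules.

  The module $M$ consists of the $U$-invariant functions supported on sets that
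  meet $\beta$. Reading such sets around the circle, starting with $\beta$,
  identifies $M$ with the space of finitely supported functions on nonempty
  words.

  Any linear order on the blocks assigns a word to each finite set, and thus
  defines an algebra morphism $T\to S$. Let $\iota,\iota':T\to S^U$ be those
  obtained by going around the circle with $\beta$ first, and with $\beta$
  last. Both are the identity on $A$, and $\iota f$ and $\iota'f$ agree on the
  sets that miss $\beta$. So $\partial=\iota-\iota'$ is an $A$-linear map from
  $T$ to $M$. For $h\in M$, set $\tr h=\sum_{gU\in G/U}gh$. On a given finite
  set only finitely many terms are nonzero, because $gh$ is supported on sets
  that meet $g\beta$. So $\tr$ is an $A$-linear map from $M$ to $A_+$.

  Let $\rho$ be the rotation of words by one letter. On functions on words of a
  given length $k\geq1$, the map $\partial$ is $1-\rho$ and the map $\tr$ is
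  $1+\rho+\dots+\rho^{k-1}$. As $\rho^k=1$ and $k\neq0$ in $\kk$, the kernel of
  each is the image of the other. In degree zero, $A_0=T_0$ and $M_0=0$. This
  proves exactness.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem.circle}]
  The growth is given by~\eqref{equation.growth}. Suppose that
  $\theta_1,\dots,\theta_4\in A_+$ form a regular sequence in $A$. For an
  $A$-module $N$, let $H^i(N)$ be its Koszul cohomology with respect to
  $e,q,r,\theta_1,\dots,\theta_4$. We use three standard facts, which need no
  finiteness assumption~\cite[Section~1.6]{BH}. Short exact sequences give long
  exact sequences; $H^0(N)$ is the submodule killed by the seven elements; and
  $H^i(N)=0$ for $i<k$ if $k$ of these elements form an $N$-regular sequence.

  Thus $H^i(A)=0$ for $i\leq3$. For $i\leq2$ we have $H^i(T)=0$ by
  Lemma~\ref{lemma.regular}, and therefore $H^i(M)=0$. The exact sequences
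  \begin{displaymath}
    0\to A_+\to A\to\kk\to0,\qquad 0\to T/A\to M\to A_+\to0,\qquad
    0\to A\to T\to T/A\to0
  \end{displaymath}
  now give injections
  \begin{displaymath}
    \kk=H^0(\kk)\hookrightarrow H^1(A_+)\hookrightarrow H^2(T/A)
    \hookrightarrow H^3(A)=0\,,
  \end{displaymath}
  which is absurd.

  Suppose finally that $A$ is free and integral over $\kk[\theta_i]_{i\in I}$.
  By freeness any four of the $\theta_i$ would form a regular sequence, so
  $|I|\leq3$. The $\theta_i$ then lie in a subalgebra $T'$ generated by finitely
  many variables of $T$. Since $T$ is a polynomial ring over the domain $T'$,
  its elements that are integral over $T'$ lie in $T'$. So $A\subseteq T'$, and
  the profile is bounded by a polynomial, contrary to~\eqref{equation.growth}.
\end{proof}

\section{Proof of the main theorem}
\label{section.main}

For a polynomial profile, Falque and Thiéry find a subgroup of finite index
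whose orbit algebra is polynomial up to the kernel. In our setting this role is
played by the algebra $P$ of Section~\ref{subsection.open}, which gathers all
the open normal subgroups at once.

\begin{theorem}
  \label{theorem.almost_invariants}
  Let $G$ be an oligomorphic group with invariant means. There is a graded
  $G$-stable subspace $V$ of $P_+$ such that the product map
  $\Lambda_0\otimes\sym V\to P$ is an isomorphism.
\end{theorem}

\begin{proof}
  Write $B=S^{\mathrm{sm}}$. For $n\geq1$, let $P^{(n)}$ be the subalgebra
  generated by the points of $E_0$ and by $P_1,\dots,P_{n-1}$. By
  Lemma~\ref{lemma.finite} and Maschke's theorem, $P^{(n)}\cap P_n$ has a
  $G$-stable complement $V_n$ in $P_n$. Then $P^{(n)}$ is generated by $E_0$ and
  $V_1,\dots,V_{n-1}$, and $P$ is generated by $E_0$ and $V=\bigoplus_nV_n$. By
  Theorem~\ref{theorem.set_algebra}, it suffices to prove that each map
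  $V_n\to Q(B)$ is injective, for a homogeneous basis of $V$ is then
  algebraically independent over $\Lambda$. We proceed by induction on $n$.

  Let $a$ be a homogeneous basis of $V_1\oplus\dots\oplus V_{n-1}$. By
  induction it extends to a system of variables $(a,y)$ of $B$. Let $J$ be the
  ideal of $B$ generated by the finite families $a$ and $E_0$. It is $G$-stable,
  and contains $P_m$ for $0<m<n$. The group $G$ acts on
  \begin{displaymath}
    C=B/J=\Lambda'[y]\,,
  \end{displaymath}
  which is a polynomial ring over the $G$-stable subalgebra $\Lambda'$ generated
  by the points of $E\setminus E_0$. All the elements of $C$ are smooth.

  \emph{For $0<m<n$, the space $C_m$ has no nonzero finite dimensional
  $G$-stable subspace.} Indeed, an element of such a subspace is fixed by an
  open normal subgroup. By Proposition~\ref{proposition.lifting}~(2), it is the
  class of an element of $P_m\subseteq J$, so it is zero.

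  Let now $W=V_n\cap(B_+^2+\Lambda_+)$, and let $\overline W$ be its image in
  $C_n$. This is a finite dimensional $G$-stable space of polynomials over
  $\Lambda'$ in variables $y_i$ of degree less than $n$. Suppose that some
  variable occurs in $\overline W$, and let $d$ be the largest degree of such a
  variable. Then $\overline W$ lies in $C'=\Lambda'[y_i:\deg y_i\leq d]$. This
  subalgebra is $G$-stable, since it is generated by $C_1,\dots,C_d$.

  Let $\Delta$ be the space of derivations of $C'$ that vanish on $\Lambda'$ and
  are homogeneous of degree $-d$. It is stable under conjugation by $G$.
  Therefore
  \begin{displaymath}
    W'=\operatorname{span}\{\delta f:\delta\in\Delta,\ f\in\overline W\}
    \subseteq C_{n-d}
  \end{displaymath}
  is $G$-stable. An element of $\Delta$ kills the variables of degree less than
  $d$, and sends those of degree $d$ to scalars. So $W'$ is spanned by the
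  partial derivatives of a basis of $\overline W$ with respect to the finitely
  many variables of degree $d$ that occur in it. Hence $W'$ is finite
  dimensional and, the characteristic being zero, nonzero. As $0<n-d<n$, this
  contradicts the claim in italics.

  Thus $\overline W\subseteq\Lambda'_n$. The points occurring in $\overline W$
  form a finite $G$-stable subset of $E\setminus E_0$, which must be empty. So
  $\overline W=0$, that is, $W\subseteq J\cap P_n$. The generators of $J$ lie in
  $P^{(n)}$ and have positive degree, so
  Proposition~\ref{proposition.lifting}~(1) gives $J\cap P_n\subseteq P^{(n)}$.
  Therefore $W\subseteq V_n\cap P^{(n)}=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem.main}]
  By Corollary~\ref{corollary.reduction}, we may assume that $G$ has invariant
  means. Theorem~\ref{theorem.almost_invariants} gives
  $\orbitalgebra{G}=P^G\simeq(\Lambda_0\otimes\sym V)^G$. By
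  Lemma~\ref{lemma.finite} this is the announced description, with $\Gamma=G$.

  We conclude as for invariants of finite groups~\cite{Sta79}. Since $G$ acts on
  $V_n$ through a finite group, $(\sym V_n)^G$ contains a polynomial subalgebra
  $\Theta_n$, on $\dim V_n$ homogeneous generators, over which $\sym V_n$ is a
  free module of finite rank, with a homogeneous basis containing $1$. Let
  $\Theta=\bigotimes_n\Theta_n\subseteq P^G$. It is a polynomial algebra on
  homogeneous generators $(\theta_i)_{i\in I}$, and
  $P=\Lambda_0\otimes\bigotimes_n\sym V_n$ is free and integral over it.

  Averaging each $P_n$ over a finite quotient of $G$ through which it acts
  defines a graded $\Theta$-linear projection of $P$ onto $P^G$. So $P^G$ is a
  nonnegatively graded projective $\Theta$-module, and is free by the graded
  Nakayama lemma. It is integral over $\Theta$ because $P$ is.
\end{proof}

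\begin{proof}[Proof of Corollaries~\ref{corollary.series}
  and~\ref{corollary.polynomial}]
  The series $N$ counts a homogeneous basis of $\orbitalgebra{G}$ over $\Theta$
  by degree. If $\profile{G}(n)=O(n^k)$, then $\orbitalgebra{G}$ contains at
  most $k+1$ algebraically independent homogeneous elements. So $\dim V=|I|$ is
  finite, and $P$ and its direct summand $P^G$ are finitely generated
  $\Theta$-modules. Under the hypotheses of
  Corollary~\ref{corollary.polynomial} we have $P=S^G$ and $\Lambda_0=\kk$, so
  $\orbitalgebra{G}\simeq\sym V$.
\end{proof}

\begin{example}[Two-graphs]
  A two-graph is a switching class of graphs. Let $G$ be the automorphism group
  of the countable universal homogeneous two-graph; it is transitive. Given a
  finite set $F$ and an orbit $\Omega$, take a new tuple $t$ of type $\Omega$,
  represent $F$ and $t$ by graphs, and join each point of $F$ to each point of
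  $t$ independently with probability $1/2$. Changing the representatives only
  flips a fixed set of joining pairs, so the law of the resulting two-graph does
  not depend on them. This law on the $\fix(F)$-orbits of $\Omega$ is compatible
  with the action of $G$ and with enlarging $F$. It is thus an invariant mean.

  Let $K\supseteq\fix(F)$ be normal, and let $t$ and $t'$ be disjoint tuples in
  the same orbit. Represent $t\cup t'$ by a graph in which $t\mapsto t'$ is an
  isomorphism of induced subgraphs, which is possible by switching within $t'$.
  Add a disjoint copy $F'$ of $F$, joined to neither, and realize it in $E$.
  Then $t$ and $t'$ lie in one orbit of $\fix(F')\subseteq K$. Any two tuples of
  an orbit are disjoint from a third, so $K$ has the same orbits of tuples as
  $G$; being open, it equals $G$. By Corollary~\ref{corollary.polynomial}, the
  algebra of two-graphs is polynomial.
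\end{example}

\begin{thebibliography}{99}
\small

\bibitem{AGRR} R.~M. Adin, I.~M. Gessel, V.~Reiner and Y.~Roichman.
  Cyclic quasi-symmetric functions. \emph{Israel J. Math.} 243 (2021).

\bibitem{BDLS} A.~Bik, J.~Draisma, A.~Lampert and A.~Snowden.
  Strength and partition rank under limits and field extensions.
  Preprint, 2025.

\bibitem{Bod25} B.~Bodor. Structures with not too fast unlabelled growth.
  arXiv:2507.16985.

\bibitem{Bra22} S.~Braunfeld. Monadic stability and growth rates of
  $\omega$-categorical structures. \emph{Proc. London Math. Soc.} 124 (2022).
  arXiv:1910.04380.

\bibitem{BH} W.~Bruns and J.~Herzog. \emph{Cohen-Macaulay rings}.
  Cambridge University Press, 1993.

\bibitem{Cam81} P.~J. Cameron. Orbits of permutation groups on unordered
  sets,~II. \emph{J. London Math. Soc.} (2) 23 (1981), 249--264.

\bibitem{Cam90} P.~J. Cameron. \emph{Oligomorphic permutation groups}.
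  Cambridge University Press, 1990.

\bibitem{Cam97} P.~J. Cameron. The algebra of an age. In \emph{Model theory of
  groups and automorphism groups}. Cambridge University Press, 1997.

\bibitem{DPR} J.~Diehl, R.~Preiß and J.~Reizenstein. Conjugation, loop and
  closure invariants of the iterated-integrals signature. arXiv:2412.19670.

\bibitem{ES} G.~Ellingsrud and T.~Skjelbred. Profondeur d'anneaux d'invariants
  en caractéristique~$p$. \emph{Compositio Math.} 41 (1980).

\bibitem{ESS} D.~Erman, S.~V Sam and A.~Snowden. Big polynomial rings and
  Stillman's conjecture. \emph{Invent. Math.} 218 (2019).

\bibitem{FT18} J.~Falque and N.~M. Thiéry. The orbit algebra of an oligomorphic
  permutation group with polynomial profile is Cohen-Macaulay.
  \emph{Sém. Lothar. Combin.} 80B (2018), Article~83.

\bibitem{FT20} J.~Falque and N.~M. Thiéry. Classification of $P$-oligomorphic
  groups, conjectures of Cameron and Macpherson. arXiv:2005.05296.

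\bibitem{Gil04} J.~D. Gilbey. Permutation groups, a related algebra and a
  conjecture of Cameron. \emph{J. Algebraic Combin.} 19 (2004), 25--45.

\bibitem{HS} N.~Harman and A.~Snowden. Oligomorphic groups and tensor
  categories. arXiv:2204.04526.

\bibitem{HKP} E.~Hrushovski, K.~Krupiński and A.~Pillay. On first order
  amenability. arXiv:2004.08306.

\bibitem{KPT} A.~S. Kechris, V.~G. Pestov and S.~Todorcevic. Fraïssé limits,
  Ramsey theory, and topological dynamics of automorphism groups.
  \emph{Geom. Funct. Anal.} 15 (2005).

\bibitem{Kem} G.~Kemper. On the Cohen-Macaulay property of modular invariant
  rings. \emph{J. Algebra} 215 (1999).

\bibitem{Mac85} H.~D. Macpherson. Growth rates in infinite graphs and
  permutation groups. \emph{Proc. London Math. Soc.} (3) 51 (1985).

\bibitem{Neu} P.~M. Neumann. The structure of finitary permutation groups.
  \emph{Arch. Math.} 27 (1976).

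\bibitem{Pou08} M.~Pouzet. When is the orbit algebra of a group an integral
  domain? Proof of a conjecture of P.~J. Cameron.
  \emph{RAIRO Theor. Inform. Appl.} 42 (2008), 83--103.

\bibitem{She} S.~Shelah. \emph{Classification theory}, second edition.
  North-Holland, 1990.

\bibitem{Sim} P.~Simon. On $\omega$-categorical structures with few finite
  substructures. arXiv:1810.06531.

\bibitem{Sta79} R.~P. Stanley. Invariants of finite groups and their
  applications to combinatorics. \emph{Bull. Amer. Math. Soc.} 1 (1979).

\end{thebibliography}

\end{document}
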